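\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bW}{\bar W}
\newcommand{\hW}{\hat W}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bN}{\mathbf N}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\spec}{spec}
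\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Range}{Range}

\title[Asymptotic stability of relaxation shocks]
{Asymptotic stability of relaxation shocks of arbitrary type,
with or without a subshock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Evans function condition implies nonlinear asymptotic
stability, under small $L^1\cap H^2$ perturbations, of noncharacteristic
shock profiles of hyperbolic relaxation systems with dissipative endstates.
The profile may have any amplitude and any type (Lax, undercompressive,
overcompressive or mixed), and it may be smooth or contain one subshock.
We assume no symmetry of the relaxation term and no spatial weight on the data.
The perturbation decays at the sharp rate in every $L^p$, $1\le p\le\infty$,
the phase has bounded variation, and the solution converges in $L^1$ to a fixed
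profile plus outgoing diffusion waves.

The main new estimate is that the perturbation is integrable in time at each
point of space. It follows from exponential local decay in the shock layer,
together with a quadratic change of variables after which each far-field mode
is dominated by a superposition of diffusive kernels of finite total mass.
\end{abstract}

\maketitle

\section{Introduction}

Consider a \emph{hyperbolic relaxation system}
\begin{equation}\label{sys}
W_t+F(W)_x=R(W),\qquad
W=\binom uv,\quad F=\binom fg,\quad R=\binom 0q,
\end{equation}
with $u,f\in\R^n$ and $v,g,q\in\R^r$. Near a zero of $q$ at which
$\Re\spec q_v<0$, the equilibria form a graph $v=v^*(u)$. The equilibrium
flux and the Chapman--Enskog viscosity are then
\[
f^*(u)=f(u,v^*(u)),\qquad B^*=-f_vq_v^{-1}(g^*_u-v^*_uf^*_u),
\]
where $g^*(u)=g(u,v^*(u))$. A \emph{relaxation profile} is a traveling wave
joining two such equilibria $W_\pm=(u_\pm,v_\pm)$. Replacing $F$ by $F-sW$,
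we take its speed $s$ to be zero, so that
\begin{equation}\label{profile}
F(\bW)'=R(\bW),\qquad \bW(\pm\infty)=W_\pm .
\end{equation}
Weak profiles are smooth, while strong ones typically contain a jump, or
\emph{subshock}.

The stability theory of these waves begins with Liu \cite{L1}. For general
$n$ and $r$, Mascia and Zumbrun \cite{MZ1} obtained pointwise Green's function
bounds for smooth profiles, by the method of \cite{ZH}, and characterized
linearized stability by an Evans function condition ($\mathcal D$). They deduced
nonlinear orbital stability for Lax profiles in two cases: weak shocks of
simultaneously symmetrizable systems, with data in $L^1\cap H^2$, and
arbitrary shocks of discrete kinetic models, with data in
$W^{3,1}\cap W^{3,\infty}$. In \cite{MZ2} they removed the restriction on
amplitude, still for smooth Lax profiles and under symmetry hypotheses.
The damping estimates used there have since been extended to nonsymmetric
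systems by Zumbrun \cite{Z} and B\"arlin \cite{B}. Three questions raised in
\cite{MZ1} go beyond these results: the stability of nonclassical profiles,
the stability of profiles with subshocks, and convergence of the phase together
with $L^1$ convergence to diffusion waves.

Nonclassical profiles have been studied mainly for viscous systems, where
stability with convergence of the phase is known for data decaying like
$(1+|x|)^{-3/2}$ \cite{HZ,HRZ,RZ}. Yang and Zumbrun \cite{YZ2} recently proved
orbital stability of undercompressive viscous shocks for $L^1\cap H^4$ data,
without convergence of the phase. For subshocks, they had earlier treated the
Saint-Venant equations, whose equilibrium system is scalar \cite{YZ1} (see also
\cite{SYZ}). Faye and Rodrigues \cite{FR} treated piecewise constant shocks of
general balance laws in the presence of a spectral gap. The following are listed
as open in \cite[\S1.2]{YZ2}: convergence of the phase for undercompressive shocks
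with $L^1\cap H^s$ data, and both orbital stability and convergence of the phase,
for such data, for overcompressive shocks and for discontinuous relaxation
profiles with $n>1$.

In this paper we give one argument that answers these questions for relaxation
systems, for profiles with at most one subshock.

In the \emph{smooth case} we set $\Omega=\R$. In the \emph{subshock case} we set
$\Omega=\R\setminus\{0\}$; then $\bW$ is smooth up to $0$ from each side, solves
\eqref{profile} on $\Omega$, and satisfies $[F(\bW)]=0$ and $[\bW]\ne0$, where
$[h]=h(0+)-h(0-)$. Write $A(x)=dF(\bW(x))$ and $Q(x)=dR(\bW(x))$, with limits
$A_\pm$ and $Q_\pm$. Our hypotheses are the following.

\begin{itemize}
\item[(H0)] $F$ and $q$ are smooth, $q(W_\pm)=0$, and $\Re\spec q_v(W_\pm)<0$.
\item[(H1)] Near the closure of the range of each smooth piece of $\bW$, the
eigenvalues of $dF$ are real, semisimple, of constant multiplicity, and nonzero.
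\item[(H2)] The eigenvalues of $A^*_\pm=df^*(u_\pm)$ are real, semisimple and
nonzero.
\item[(H3)] $\Re\spec(-i\xi A_\pm+Q_\pm)\le-\theta\xi^2/(1+\xi^2)$ for all
$\xi\in\R$ and some $\theta>0$.
\item[(H4)] $\bW=\bW^0$ belongs to a smooth family of profiles
$\bW^\delta(x)=\bW^{(0,b)}(x-\sigma)$, with
$\delta=(\sigma,b)\in\R\times\R^{\ell-1}$ near $0$. They tend to $W_\pm$
uniformly in $\delta$, and their jump, if any, is at $x=\sigma$. The functions
$\phi_i=\partial_{\delta_i}\bW^\delta|_{\delta=0}$ on $\Omega$ are linearly
independent for $i\in I$, where $I=\{1,\dots,\ell\}$ in the smooth case and
$I=\{2,\dots,\ell\}$ in the subshock case.
\item[(H5)] In the subshock case, $\R^{n+r}=E^-\oplus E^+\oplus\R[\bW]$, where
$E^-$ is the negative spectral subspace of $A(0-)$ and $E^+$ is the positive
spectral subspace of $A(0+)$.
\end{itemize}

These are the hypotheses of \cite{MZ1}, except that we allow multiple
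equilibrium characteristics and do not count the derivatives needed in (H0).
Condition (H5) says that the subshock is a Lax shock of the principal part of
\eqref{sys} and is stable in the sense of Majda \cite{M1}.

\subsection{Structure of profiles}
On a level set of $f$, the linearization of \eqref{profile} at $W_\pm$ is the
restriction of $Q_\pm A_\pm^{-1}$ to $\{0\}\times\R^r$. This has no imaginary
eigenvalue, by (H0)--(H3); see \cite[\S1.1]{MZ1}. By the stable manifold
theorem, $\bW^\delta-W_\pm$ and all its derivatives in $x$ and $\delta$ are
$O(e^{-c|x|})$ as $x\to\pm\infty$, for some $c>0$.

The \emph{type} of a profile is determined by $\ell$ and by the signs of the
eigenvalues of $A^*_\pm$. We assume no relation between these, so Lax,
undercompressive, overcompressive and mixed profiles are all included.

\subsection{Spectral stability}
For $\Re\lambda>0$, let the columns of $\Psi^\pm(\lambda)$ be the values
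$(AZ)(0\pm)$ of a basis of the solutions of $(AZ)'=(Q-\lambda)Z$ that decay at
$\pm\infty$. As recalled in Section \ref{s:res}, these bases can be chosen
analytic near each point of $\{\Re\lambda\ge0\}$. The \emph{Evans function} is
\[
D(\lambda)=\det(\Psi^-,\Psi^+)\qquad\text{or}\qquad
D(\lambda)=\det\big(\Psi^-,\Psi^+,\lambda[\bW]-[R(\bW)]\big),
\]
in the smooth and subshock cases respectively (compare \cite{MZ1,YZ1}). Its zeros
do not depend on the choice of bases, and it vanishes at $\lambda=0$ to order at
least $\ell$. The spectral stability condition is:
\begin{itemize}
\item[($\mathcal D$)] $D$ has exactly $\ell$ zeros in $\{\Re\lambda\ge0\}$, counted
with multiplicity.
\end{itemize}
For the smooth profiles considered in \cite[\S1.2]{MZ1}, it is shown there that
($\mathcal D$) is necessary for linearized orbital stability.

\subsection{Nonlinear stability}
Sobolev norms are taken over $\Omega$. In the subshock case we call data $W_0$
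\emph{compatible} if, for some numbers $s_0$ and $s_1$,
\[
[F(W_0)]=s_0[W_0],\qquad
[(dF(W_0)-s_0)W_1]=s_1[W_0],
\]
where $W_1=R(W_0)-(dF(W_0)-s_0)W_0'$. These conditions are necessary for the
solution to be $C^1$ on each side of the subshock. They hold, for example, if
$W_0=\bW$ near $0$. In the smooth case all data are compatible.

\begin{theorem}\label{main}
Assume \textup{(H0)--(H5)} and \textup{($\mathcal D$)}. There are $\e_*,C>0$ with the
following property. If $W_0$ is compatible and
$\e=\|W_0-\bW\|_{L^1\cap H^2}\le\e_*$, then \eqref{sys} has a global solution
$W$ with data $W_0$, and there is a $C^1$ function $\delta(t)=(\sigma(t),b(t))$
such that $\tilde U=W-\bW^{\delta(t)}$ satisfies
\begin{gather}
\|\tilde U(t)\|_{L^p}\le C\e(1+t)^{-\frac12(1-1/p)},\qquad 1\le p\le\infty,
\label{Lp}\\
\|\tilde U(\cdot+\sigma(t),t)\|_{H^2}\le C\e(1+t)^{-1/4},\qquad
|\dot\delta(t)|\le C\e(1+t)^{-1/2},\label{H2}\\
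|\delta(0)|+\int_0^\infty|\dot\delta(t)|\,dt
+\sup_x\int_0^\infty|\tilde U(x,t)|\,dt\le C\e.\label{vert}
\end{gather}
In the subshock case, $x=\sigma(t)$ is the only discontinuity of $W$. In both
cases $\delta(t)$ converges to a limit $\delta_\infty$, with
$|\delta_\infty|\le C\e$.
\end{theorem}

Let $a_j^\pm$ and $\pi_j^{*\pm}$ be the distinct eigenvalues and the
eigenprojections of $A^*_\pm$, and put $\cR_\pm u=(u,dv^*(u_\pm)u)$. For small
$m\in\Range\pi_j^{*\pm}$, the \emph{diffusion wave} of mass $m$ is the small
self-similar solution $\vartheta=t^{-1/2}\Theta((x-a_j^\pm t)/\sqrt t)$, with
values in $\Range\pi_j^{*\pm}$, of
\begin{equation}\label{burgers}
\vartheta_t+a_j^\pm\vartheta_x
+\tfrac12\pi_j^{*\pm}\big(d^2f^*(u_\pm)(\vartheta,\vartheta)\big)_x
=\pi_j^{*\pm}B^*(u_\pm)\vartheta_{xx},
\end{equation}
whose initial value is $m$ times the Dirac mass at $0$ (compare \cite{CL}).

\begin{theorem}\label{asym}
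In the setting of Theorem \ref{main}, there are diffusion waves
$\vartheta_j^\pm$ in the outgoing modes $\pm a_j^\pm>0$, with masses
$m_j^\pm=O(\e)$, such that
\begin{equation}\label{limit}
\lim_{t\to\infty}\Big\|W(t)-\bW^{\delta_\infty}
-\sum_{\pm a_j^\pm>0}\cR_\pm\vartheta_j^\pm(t)\Big\|_{L^1}=0.
\end{equation}
Moreover $\|\tilde U-\sum\cR_\pm\vartheta_j^\pm\|_{L^p}=o(t^{-\frac12(1-1/p)})$
for $1\le p<\infty$, and
\begin{equation}\label{mass}
\int(u_0-\bar u)\,dx=\int(\bar u^{\delta_\infty}-\bar u)\,dx
+\sum_{\pm a_j^\pm>0}m_j^\pm .
\end{equation}
\end{theorem}

\begin{remark}
By Theorem \ref{asym}, the rates \eqref{Lp} are attained whenever some
$m_j^\pm\neq0$. As observed in \cite[\S1.4]{MZ1}, the convergence of $\delta$
has no uniform rate for $L^1$ data. Relation \eqref{mass} determines
$\delta_\infty$ and the masses whenever the vectors
$\int\partial_{\delta_i}\bar u^\delta$ form a basis of a complement of the direct
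sum of the outgoing eigenspaces. This is the case for stable smooth profiles of
pure Lax or overcompressive type \cite{MZ1}. Spectral stability of weak genuinely
nonlinear profiles is proved in \cite{PZ}.
\end{remark}

\begin{remark}
The key estimate is \eqref{vert}. The ``vertical estimate'' of \cite{YZ1,YZ2}
bounds $\int(1+t)^{-1/2}|\tilde U(x,t)|\,dt$, which controls quadratic terms in
the shock layer. Without the factor $(1+t)^{-1/2}$, we control also the terms
that are linear in $\tilde U$ with a small coefficient, such as those caused by
a change of $b$. This is why the type of the shock plays no role. The
obstruction to \eqref{vert} is a logarithmic divergence, due to the quadratic
forcing of one far-field mode by another. We remove it by a change of
variables, which is a form of the cancellation used by Liu \cite{L2} for
localized data. Products of different modes are handled by a transversality
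estimate of the kind used in \cite{BB}.
\end{remark}

\begin{remark}
We do not treat profiles with characteristic points or with several subshocks.
Between two subshocks high frequencies can be trapped, and the weights of Lemma
\ref{sym} need not exist. Nor do we treat the viscous systems of \cite{YZ2}.
\end{remark}

\noindent\textbf{Plan of the paper.}
In Section \ref{s:high} we construct a symmetrizer and bound the resolvent at
high frequencies. In Section \ref{s:res} we continue the resolvent across the
imaginary axis and deduce local decay. Section \ref{s:far} contains the nonlinear
far-field estimates, which are the main new step. We prove the two theorems in
Section \ref{s:stab}. The expansion of the Fourier symbol is carried out in the
Appendix.

\smallskip
\noindent\textbf{Note.}
B\"arlin \cite{B} refers to work of Alexopoulos, B\"arlin, Yang and Zumbrun on
discontinuous profiles of general relaxation systems. We have not seen that
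work, and it may overlap with the subshock case of Theorem \ref{main}.

\smallskip
\noindent\textbf{Notation.}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $L^pX$ for $L^p(0,T;X)$,
and $\Sym M=\frac12(M+M^T)$. The positive constants $C$ and $\theta$ may change
from line to line and never depend on $T$. We use the weight
$\omega(x)=1/\cosh(\alpha x)$, where $\alpha\in(0,c/2)$ is fixed in Lemma
\ref{damp}. In the smooth case, all jump conditions and boundary terms are to be
omitted, and $\varsigma=\beta=0$ below.

\section{High frequency bounds}\label{s:high}

The following lemma combines Goodman's weights \cite{Go} with the compensating
matrix of Shizuta and Kawashima \cite{SK}. Versions of it underlie the damping
estimates of \cite{MZ2,YZ1,FR,B}.

\begin{lemma}\label{sym}
Let $E(x)$ be a real matrix, smooth on $\Omega$ with bounded derivatives, that
tends to $Q_\pm$ at $\pm\infty$. There are a symmetric, uniformly positive
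definite $S(x,W)$, defined for $W$ near $\bW(x)$, and a skew-symmetric $K(x)$,
both bounded together with their derivatives on $\Omega$, such that
$S(x,W)dF(W)$ is symmetric and, with $S=S(x,\bW(x))$,
\begin{equation}\label{int}
B+2\Sym(KA)\le-\theta,\qquad B:=(SA)'+2\Sym(SE).
\end{equation}
In the subshock case we have also, for $k=1,3$, all $Y(0\pm)\in\C^{n+r}$ and all
$z\in\C$,
\begin{equation}\label{bdy}
[\ip{SAY,Y}]\le-\theta\big(|Y(0+)|^2+|Y(0-)|^2+|z|^2\big)
+C\big|[A^kY]-z[\bW]\big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $c_m(W)$ and $\pi_m(W)$ be the distinct eigenvalues and the eigenprojections
of $dF(W)$. By \eqref{Em} in the Appendix and Lyapunov's lemma, there are positive
definite $H_m^\pm$ with $\ip{H_m^\pm\pi_mQ_\pm y,y}<0$ for real $y\ne0$ in
$\Range\pi_m(W_\pm)$. Choose $H_m(x)$ smooth, positive definite, and equal to
$H_m^\pm$ near $\pm\infty$. Set
\[
S(x,W)=\sum_m\gamma_m(x)\,\pi_m(W)^TH_m(x)\pi_m(W),\qquad \gamma_m>0 .
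\]
Then $S\,dF$ is symmetric. For real $y\in\Range\pi_m(\bW(x))$, only the $m$th
term contributes to $\ip{By,y}$, and
\[
\ip{By,y}=\gamma_m'c_m\ip{H_my,y}+\gamma_m\ip{b_my,y},\qquad
b_m=(c_m\pi_m^TH_m\pi_m)'+2H_m\pi_mE .
\]
The matrix $b_m$ is bounded, and $\ip{b_my,y}\le-\theta|y|^2$ for $|x|\ge x_0$,
if $x_0$ is large. Take $\gamma_m'/\gamma_m=-\varphi_0/c_m$, where $\varphi_0\ge0$
is smooth, compactly supported, and large on $[-x_0,x_0]$. Then
$\ip{By,y}\le-\theta|y|^2$ on each eigenspace, for any positive choice of the
values $\gamma_m(0\pm)$. The matrix
\[
K=\sum_{l\ne m}(c_m-c_l)^{-1}\pi_m^TB\pi_l
\]
is skew-symmetric, and $B+2\Sym(KA)=\sum_m\pi_m^TB\pi_m$. This proves \eqref{int}.

In the subshock case, let $Y^{\rm out}$ consist of the components of $Y(0\pm)$ in
$E^\pm$, and $Y^{\rm in}$ of the remaining spectral components. Take
$\gamma_m(0\pm)=\gamma_*$ for the former and $\gamma_m(0\pm)=1$ for the latter.
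Then $[\ip{SAY,Y}]\le-\theta|Y^{\rm in}|^2+C\gamma_*|Y^{\rm out}|^2$, with
constants independent of $\gamma_*$. Since $A(0\pm)^k$ is invertible on $E^\pm$,
(H5) gives $|Y^{\rm out}|+|z|\le C(|Y^{\rm in}|+|[A^kY]-z[\bW]|)$. Thus
\eqref{bdy} holds for $\gamma_*$ small.
\end{proof}

The resolvent equations, for the unknown $(Z,\varsigma)\in H^1\times\C$, are
\begin{equation}\label{res}
\lambda Z+(AZ)'-QZ=h\ \text{ on }\Omega,\qquad
[AZ]-\varsigma\big(\lambda[\bW]-[R(\bW)]\big)=\beta .
\end{equation}

\begin{lemma}\label{high}
There are $\eta_0,\Lambda>0$ such that, for $\Re\lambda\ge-\eta_0$ and
$|\lambda|\ge\Lambda$, every solution of \eqref{res} satisfies
$\|Z\|+|\varsigma|\le C(\|h\|+|\beta|)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{sym} with $E=Q-A'$. Pairing \eqref{res} with $SZ$ gives
\[
2\Re\lambda\int\ip{SZ,Z}=\int\ip{BZ,Z}+[\ip{SAZ,Z}]+2\Re\int\ip{Sh,Z}.
\]
By \eqref{bdy} with $z=\lambda\varsigma$, the boundary term is at most
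$-\theta(|Z(0\pm)|^2+|\lambda\varsigma|^2)+C|\beta|^2$ for $|\lambda|$ large. This
proves the lemma when $\Re\lambda$ exceeds a large constant.

In the remaining case $\Re\lambda$ is bounded and $\tau=\operatorname{Im}\lambda$
is large. Integrate the $x$-derivative of the Hermitian form $\ip{iA^TKAZ,Z}$,
substitute $AZ'=-i\tau Z+O(|Z|+|h|)$, and divide by $\tau$. This gives
\[
\Big|\Re\int\ip{KAZ,Z}\Big|\le C|\tau|^{-1}\big(\|Z\|^2+\|h\|^2+|Z(0\pm)|^2\big).
\]
Together with \eqref{int}, it yields the result for $\eta_0$ small and $\Lambda$
large.
\end{proof}

\section{Construction of the resolvent and local decay}\label{s:res}

The functions $\phi_i$ satisfy $(A\phi_i)'=Q\phi_i$ on $\Omega$. In the subshock
case, $[A\phi_1]=-[R(\bW)]$, since $\phi_1=-\bW'$, and $[A\phi_i]=0$ for $i\ge2$.
Thus, at $\lambda=0$, the homogeneous problem \eqref{res} has $\ell$ independent
decaying solutions. They are $(\phi_i,0)$ for $i\in I$, together with $(\phi_1,1)$
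in the subshock case. Fix $\psi_i\in C_c^\infty(\Omega)$ such that
$\int\psi_i\cdot\phi_k$ is $1$ for $i=k$ and $0$ otherwise, for $i,k\in I$. The map
\[
\cP(Z,\varsigma)=Z-\varsigma\phi_1
-\sum_{i\in I}\phi_i\int\psi_i\cdot(Z-\varsigma\phi_1)
\]
annihilates all $\ell$ solutions. Write $(Z,\varsigma)=\mathcal G_\lambda(h,\beta)$
for the solution of \eqref{res}.

\begin{lemma}\label{cont}
For each $\alpha>0$ there is $\eta>0$ such that $\cP\mathcal G_\lambda$ continues
analytically from $\Re\lambda\ge\Lambda$ to $\Re\lambda\ge-\eta$, with
$\|\omega\cP\mathcal G_\lambda(h,\beta)\|\le C(\|h/\omega\|+|\beta|)$.
\end{lemma}

\begin{proof}
With $y=AZ$, the differential equation in \eqref{res} is $y'=\mathbb Ay+h$, where
$\mathbb A=(Q-\lambda)A^{-1}$. The limit $\mathbb A_\pm(\lambda)$ has the eigenvalue
$i\xi$ exactly when $\lambda\in\spec(-i\xi A_\pm+Q_\pm)$. By (H0) and (H3), for
each $r_1>0$ there is $\eta>0$ such that $\mathbb A_\pm$ is hyperbolic on
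$\{\Re\lambda\ge-\eta,\ |\lambda|\ge r_1/2\}$. Letting $\lambda\to+\infty$, we see
from (H1) and (H5) that the stable subspace of $\mathbb A_+$ and the unstable
subspace of $\mathbb A_-$ have total dimension $n+r$ in the smooth case, and
$n+r-1$ in the subshock case.

Next let $\lambda$ be near $0$. The kernel of $\mathbb A_\pm(0)$ is
$\{A_\pm\cR_\pm u\}$, and the first component of $A_\pm\cR_\pm u$ is $A^*_\pm u$.
So the kernel is complementary to the range $\{0\}\times\R^r$, and $0$ is a
semisimple eigenvalue of multiplicity $n$. The other eigenvalues are not
imaginary. On the analytic invariant subspace that continues the kernel,
$\mathbb A_\pm(\lambda)$ is similar to $\lambda(-(A^*_\pm)^{-1}+O(\lambda))$. Split
this subspace according to the signs of the eigenvalues of $A^*_\pm$. We conclude
that the stable and unstable projections of $\mathbb A_\pm$ continue analytically
to a disk $|\lambda|<r_1$. If $r_1$ is small, the Green's kernel $g_\pm$ of
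$\partial_x-\mathbb A_\pm$ formed from the continued projections satisfies
$|g_\pm(x)|\le Ce^{\alpha|x|/2}$, and the continued decaying solutions obey the
same bound on $\pm x\ge0$.

We now use the conjugation lemma of \cite{MeZ}, a form of the Gap Lemma
\cite{GZ}. It states that, since $\mathbb A\to\mathbb A_\pm$ exponentially, there are
matrices $T_\pm(x,\lambda)$ on $\pm x\ge0$, locally analytic in $\lambda$, bounded
with bounded inverse and tending to the identity, that carry solutions of
$y'=\mathbb A_\pm y$ to solutions of $y'=\mathbb Ay$. So we may write, on
$\pm x\ge0$,
\[
y(x)=T_\pm(x)\Big(e^{\mathbb A_\pm x}y_\pm
+\int_{\pm x'>0}g_\pm(x-x')T_\pm(x')^{-1}h(x')\,dx'\Big),
\]
with $y_+$ in the continued stable subspace of $\mathbb A_+$ and $y_-$ in the
continued unstable subspace of $\mathbb A_-$. The integral term is analytic in
$\lambda$ and maps $\omega L^2$ boundedly to $\omega^{-1}L^2$.

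The matching condition at $x=0$ is a square linear system for
$(y_-,y_+,\varsigma)$. Its matrix $M(\lambda)$ has determinant $\pm D(\lambda)$.
By Lemma \ref{high}, ($\mathcal D$) and compactness, $D$ has no zero other than $0$
in $\Re\lambda\ge-\eta$, if $\eta$ is small. The $\ell$ decaying solutions above
give $\ell$ independent vectors in $\ker M(0)$. Taking them as the first basis
vectors, we have $M(\lambda)=\tilde M(\lambda)\operatorname{diag}(\lambda I_\ell,I)$
with $\tilde M$ analytic, and $\tilde M(0)$ is invertible by ($\mathcal D$). Hence
$\mathcal G_\lambda$ has a simple pole at $0$, whose residue takes values in the
span of those solutions. The map $\cP$ removes this pole. The stated bound follows
by compactness for $|\lambda|\le\Lambda$, and from Lemma \ref{high} otherwise.
\end{proof}

\begin{proposition}\label{local}
Let $U\in C([0,T];H^1)\cap C^1([0,T];L^2)$ and $p\in C([0,T];\R^\ell)$ satisfy
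\begin{equation}\label{lin}
U_t+(AU)_x-QU+p\cdot\phi=h,\qquad [AU]-p_1[\bW]=\beta,\qquad
\int\psi_i\cdot U=0\quad(i\in I).
\end{equation}
Then, for $t\le T$,
\[
\int_0^te^{2\eta s}\|\omega U\|^2ds\le C\|U(0)/\omega\|_{H^1}^2
+C\int_0^te^{2\eta s}\big(\|h/\omega\|^2+|\beta|^2\big)ds .
\]
\end{proposition}

\begin{proof}
We may assume $t=T$. Subtracting from $U$ the product of $U(0)$ and a cutoff in
time, we may also assume $U(0)=0$. Put $d=\int_0^tp$ and $Z=U+d\cdot\phi$, and put
$\varsigma=d_1$ in the subshock case. Then $U=\cP(Z,\varsigma)$, and $(Z,\varsigma)$
solves \eqref{res} with $\lambda$ replaced by $\partial_t$. Extend $h$ and $\beta$
by zero outside $[0,T]$, and let $(Z',\varsigma')$ be the inverse Laplace transform
of $\mathcal G_\lambda(\hat h,\hat\beta)$ along $\Re\lambda=\Lambda$.

We claim that $(Z',\varsigma')=(Z,\varsigma)$ on $[0,T]$. Given $T'<T$, multiply
$(Z,\varsigma)$ by a cutoff equal to $1$ for $t\le T'$ and to $0$ near $T$. The
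product solves the same equations, with a source that differs from $(h,\beta)$ by
an $L^2$ function supported in $t\ge T'$. By Lemma \ref{high} and the
Paley--Wiener theorem, it differs from $(Z',\varsigma')$ only for $t\ge T'$. This
proves the claim. Now use Lemma \ref{cont} to move the contour for
$\cP(Z',\varsigma')$ to $\Re\lambda=-\eta$, and apply Plancherel's theorem.
\end{proof}

\section{Pointwise bounds in the far field}\label{s:far}

In this section we fix one endstate and drop the index $\pm$. Thus $A$ and $Q$
are constant, and the spatial domain is $\R$. Let $P=-A\partial_x+Q$, with symbol
$P(\xi)=-i\xi A+Q$, and let $G(t)=e^{Pt}$. We identify Fourier multipliers with
their symbols and with their convolution kernels.

\subsection{The Green's function}
Define
\[
\Phi(x,t)=(1+t)^{-1/2}\Big(1+\frac{|x|}{\sqrt{1+t}}\Big)^{-3},\qquad
\Phi_j(x,t)=\Phi(x-a_jt,t)
\]
for $t\ge0$, and set both equal to zero for $t<0$. The next lemma is a variant of
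standard bounds (see \cite[\S1.3]{MZ1}). It is proved in the Appendix.

\begin{lemma}\label{green}
There are $r_0>0$ and matrices $\Pi_j(\xi)$, $B_j(\xi)$, analytic for
$|\xi|<2r_0$, such that the $\Pi_j$ are mutually annihilating projections
commuting with $P(\xi)$, and
\begin{equation}\label{Pj}
P(\xi)\Pi_j=-ia_j\xi\,\Pi_j-\xi^2B_j,\qquad B_j=\Pi_jB_j\Pi_j,\qquad
\Pi_j(0)=\cR\pi_j^*(I_n,0).
\end{equation}
Fix an even $\chi\in C_c^\infty(-r_0,r_0)$ equal to $1$ near $0$. Let $\cM_j$ be the
class of matrix symbols $M\in C_c^\infty(-r_0,r_0)$ with $\Pi_jM=M$. Then:
\begin{itemize}
\item[(i)] $|\partial_x^iG(t)M|(x)\le C(1+t)^{-i/2}\Phi_j(x,t)$ for $M\in\cM_j$ and
$i=0,1,2$.
\item[(ii)] $G_{\rm r}(t):=G(t)(I-\sum_j\chi\Pi_j)$ is convolution with a measure
of total variation at most $Ce^{-\theta t}$.
\item[(iii)] Let $\Gamma_j(t)$ have symbol $e^{-ia_j\xi t-\xi^2B_j(0)t}\Pi_j(0)$.
For $M\in\cM_j$ and $i=0,1$, we have
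$t^{i/2}\|\partial_x^i(G(t)M-\Gamma_j(t)M(0))\|_{L^1}\to0$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{templ}
We have $\Phi_j(\cdot,t)*\Phi_j(\cdot,s)\le C\Phi_j(\cdot,t+s)$. Moreover, uniformly
in $x,y,y',s,s'$,
\begin{equation}\label{trans}
\int\Phi_j(x,t)\,dt\le C,\qquad
\iint\Phi_l(x-y,t-s)\Phi_m(x-y',t-s')\,dx\,dt\le C\quad(l\ne m).
\end{equation}
\end{lemma}

\begin{proof}
For the first claim it suffices to consider $\Phi$, with $s\le t$. If
$|x|\le\sqrt{1+t}$, bound the convolution by
$\|\Phi(t)\|_{L^\infty}\|\Phi(s)\|_{L^1}$. Otherwise one of the two factors is
evaluated at distance at least $|x|/2$ from the origin. That factor is at most
$C(1+t)|x|^{-3}$, and the other is integrable.

Next, $\int\Phi(x-at,t)\,dt\le C(a)$ for any $a\ne0$. Indeed, where
$|x-at|\ge|a|t/2$ the integrand is $O((1+t)^{-2})$. On the remaining set $t$ is
comparable to $|x|$, and we substitute $(x-at)/\sqrt{1+|x|}$ for $t$. This proves
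the first bound in \eqref{trans}, since $a_j\ne0$. In the second, the $x$-integral
is at most $C\Phi(x_0+\frac12(a_l-a_m)\tau,\tau)$, with $\tau=2t-s-s'$ and $x_0$
independent of $t$. So the same bound applies.
\end{proof}

\subsection{Norms}
Functions given on $0\le t\le T$ are extended by zero. For functions of $t$, set
\[
\|f\|_\cT=\sup_t(1+t)^{1/2}|f(t)|+\int_\R\|f\|_{L^2(t,t+1)}\,dt .
\]
This dominates every $L^p$ norm. Splitting time into unit intervals gives
\begin{equation}\label{T}
\begin{gathered}
\Big\|\int_0^te^{-\theta(t-s)}|f(s)|\,ds\Big\|_\cT
\le C\Big(\|f\|_{L^1}+\sup_t(1+t)^{1/2}|f(t)|\Big),\\
\Big\|\Big(\int_0^te^{-\theta(t-s)}f(s)^2ds\Big)^{1/2}\Big\|_\cT\le C\|f\|_\cT .
\end{gathered}
\end{equation}
For functions of $(x,t)$, set
\begin{align*}
\|f\|_\cK&=\sup_{x}\int_\R\|f\|_{L^2((x,x+1)\times(t,t+1))}\,dt,\\
\|f\|_\cA&=\sup_t\big(\|f\|_{L^1}+(1+t)^{1/2}\|f\|_{L^\infty}\big)
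+\|f_x\|_{L^{3/2}L^2},\\
\|f\|_\cC&=\|f\|_{L^3L^2}+\|f_x\|_{L^{5/4}L^2}.
\end{align*}
Convolution in $x$ with an integrable kernel is bounded in all three norms. The
norm $\cK$ is translation invariant, so space-time convolution with a finite
measure is bounded in it too. Also $\|f\|_\cK\le\big\|\,\|f(t)\|\,\big\|_\cT$.
Since $\Phi_j$ varies by a bounded factor on unit squares in $t\ge0$,
\eqref{trans} gives $\|\Phi_j\|_\cK\le C$. Finally
$\|f(t)\|\le(1+t)^{-1/4}\|f\|_\cA$, so H\"older's inequality gives
\begin{equation}\label{prod}
\begin{gathered}
\|f\|_{L^5L^2}\le C\|f\|_\cA,\qquad
\|ff'\|_\cA+\|ff'\|_\cC\le C\|f\|_\cA\|f'\|_\cA,\\
\|(ff')_x\|_{L^1L^1}\le C\|f\|_\cA\|f'\|_\cC ,
\end{gathered}
\end{equation}
for any two functions $f$ and $f'$.

\subsection{Nonlinear estimates}
We study solutions $V\in C([0,T];L^1\cap H^2)$ of
\begin{equation}\label{far}
V_t-PV=\cN(V)+k,\qquad \cN(V)=N_1(V)_x+N_2(V),
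\end{equation}
where $k$ is a localized source and
\[
N_1(V)=-\big(F(W_\pm+V)-F(W_\pm)-AV\big),\qquad N_2(V)=R(W_\pm+V)-QV.
\]
Write $\bN=(N_1,N_2)=\cB(V,V)+O(|V|^3)$, with $\cB$ symmetric and bilinear. Since
$N_2$ takes values in $\{0\}\times\R^r$, which $\Pi_j(0)$ annihilates, there is
$M_j\in\cM_j$ such that
\[
\chi\Pi_j\cN(V)=\partial_xM_j\bN(V).
\]
Define
\begin{equation}\label{z}
\begin{gathered}
w_j=\chi\Pi_jV,\qquad w=\sum_jw_j,\qquad\rho=V-w,\\
n_j=\sum_{l\ne j}\frac{M_j\cB(w_l,w_l)}{a_j-a_l},\qquad z_j=w_j-n_j,
\end{gathered}
\end{equation}
and
\[
\tn V=\|V\|_\cA+\|V\|_\cK+\|V_x\|_\cK
+\Big(\sum_{l\ne m}\big\||z_l||z_m|\big\|_{L^1L^1}\Big)^{1/2}.
\]

\begin{proposition}\label{farprop}
Let $V$ solve \eqref{far} with $\|V(0)\|_{L^1\cap H^2}\le\e$, and put
$\kappa(t)=\|k(t)/\omega\|_{H^1}$. Suppose that
\[
\e+\|\kappa\|_\cT+\tn V+\|V\|_{L^\infty H^2}+\|V_{xx}\|_{L^{3/2}L^2}\le\zeta,
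\]
with $\zeta$ sufficiently small. Then, with $V^0=V-\int_0^tG(t-s)k(s)\,ds$,
\begin{equation}\label{farest}
\tn V\le C(\e+\|\kappa\|_\cT+\zeta^2),\qquad
\big\|\,\|\omega V^0(t)\|_{H^1}\big\|_\cT\le C(\e+\zeta^2).
\end{equation}
\end{proposition}

\begin{proof}
To treat $V^1:=V$ and $V^0$ together, write, for $\iota\in\{0,1\}$,
\[
V^\iota=G(t)V(0)+\int_0^tG(t-s)\big(\cN(V)+\iota k\big)\,ds,\qquad
e_\iota=\e+\iota\|\kappa\|_\cT+\zeta^2 .
\]
Put $w_j^\iota=\chi\Pi_jV^\iota$ and $\rho^\iota=V^\iota-\sum_jw_j^\iota$. Note that
$e_\iota\le C\zeta$ and $\|k\|_{L^1}+\|k\|_{H^1}+\|k/\omega\|_{L^\infty}\le C\kappa$.

\smallskip
\emph{Step 1. The nonlinear terms.} By hypothesis,
\begin{equation}\label{N}
\|\bN\|_{L^p}\le C\zeta^2(1+t)^{-1+\frac1{2p}},\qquad
(1+t)^{1/4}\|\cN\|_{L^1}+(1+t)^{1/2}\|\cN\|\le C\zeta^2 .
\end{equation}
Since $\|V_x\|_{L^4}^2\le C\|V\|_{L^\infty}\|V_{xx}\|$, the function
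$\gamma(t)=\|\bN_x\|+\|\cN_x\|$ is at most $C\|V\|_{L^\infty}\|V_x\|_{H^1}$. As
$(1+t)^{-1/2}\in L^3$ and $V_x\in L^{3/2}H^1$, we obtain
\begin{equation}\label{gamma}
\|\gamma\|_{L^1}+\sup_t(1+t)^{1/2}\gamma(t)\le C\zeta^2 .
\end{equation}

\emph{Step 2. The damped part.} Duhamel's formula for $\rho^\iota$ involves only
$G_{\rm r}$. By Lemma \ref{green}(ii), \eqref{T}, \eqref{N} and \eqref{gamma},
\begin{equation}\label{rho}
\sup_t\big(\|\rho^\iota\|_{L^1}+(1+t)^{1/2}\|\rho^\iota\|\big)
+\big\|\,\|\rho^\iota_x\|\,\big\|_\cT+\|\rho^\iota\|_\cK\le Ce_\iota .
\end{equation}
For the $\cK$ norm, the contributions of $V(0)$, $N_1(V)_x$ and $k$ are bounded
by \eqref{T}. The contribution of $N_2$ is a space-time convolution of $N_2(V)$
with a finite measure, and $\|N_2(V)\|_\cK\le C\zeta\|V\|_\cK$. It follows from
\eqref{rho} that $\|\rho^\iota\|_\cA+\|\rho^\iota\|_\cC\le Ce_\iota$.

\smallskip
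\emph{Step 3. The diffusive part.} We have
\[
w_j^\iota=G(t)\chi\Pi_jV(0)+\int_0^t\partial_xG(t-s)M_j\bN\,ds
+\iota\int_0^tG(t-s)\chi\Pi_jk\,ds,
\]
and we claim that
\begin{equation}\label{w}
\|w_j^\iota\|_\cA+\|\partial_x^2w_j^\iota\|_{L^{5/4}L^2}\le Ce_\iota .
\end{equation}
By Lemma \ref{green}(i),
$\|\partial_x^iG(t)M\|_{L^p}\le C(1+t)^{-\frac12(1-1/p)-i/2}$ for $M\in\cM_j$.
This bounds the first term. It also bounds the third, since $k\in L^1L^1$,
$(1+t)^{-3/4}\in L^{3/2}$ and $(1+t)^{-5/4}\in L^{5/4}$, except for the
$L^\infty$ contribution of $t/2\le s\le t$. By \eqref{trans}, that contribution is
at most
\[
C\int_{t/2}^t\int\Phi_j(x-y,t-s)\,\omega(y)\kappa(s)\,dy\,ds
\le C\sup_{t/2\le s\le t}\kappa(s)\le C(1+t)^{-1/2}\|\kappa\|_\cT .
\]
By \eqref{N}, the $L^1$ and $L^\infty$ norms of the second term and the $L^2$ norm
of its derivative are bounded by $C\zeta^2$ times, respectively,
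\begin{gather*}
\int_0^t(1+t-s)^{-\frac12}(1+s)^{-\frac12}ds\le C,\\
\int_0^{t/2}(1+t-s)^{-1}(1+s)^{-\frac12}ds
+\int_{t/2}^t(1+t-s)^{-\frac12}(1+s)^{-1}ds\le C(1+t)^{-\frac12},\\
\int_0^t(1+t-s)^{-1}(1+s)^{-\frac34}ds\le C(1+t)^{-\frac34}\log(2+t).
\end{gather*}
The last function lies in $L^{3/2}$. The $L^2$ norm of the second derivative is at
most $C\int_0^t(1+t-s)^{-1}\gamma(s)\,ds$, whose $L^{5/4}$ norm is $O(\zeta^2)$ by
\eqref{gamma}. This proves \eqref{w}.

Put $D_l=\partial_t+a_l\partial_x$. By \eqref{Pj},
$D_lw_l=B_l\partial_x^2w_l+M_l\bN_x+\chi\Pi_lk$. From \eqref{w}, \eqref{gamma},
\eqref{prod} and the bound on $\|V\|_{L^\infty H^2}$, we therefore get
\begin{equation}\label{Dw}
\|D_lw_l\|_{L^{5/4}L^2}+\|\partial_xw_l\|_\cC+\|z_l\|_\cA\le C\zeta,\qquad
\|n_l\|_\cC\le C\zeta^2 .
\end{equation}

\emph{Step 4. The change of variables.} On the range of $\Pi_j$ we have
$\partial_t-P=D_l+(a_j-a_l)\partial_x-B_j\partial_x^2$. Hence
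\[
(\partial_t-P)n_j=\sum_{l\ne j}\partial_xM_j\cB(w_l,w_l)+r_j,\qquad
r_j=\sum_{l\ne j}
\frac{2M_j\cB(w_l,D_lw_l)-B_jM_j\partial_x^2\cB(w_l,w_l)}{a_j-a_l}.
\]
Subtracting this from the equation for $w_j$ gives
\[
(\partial_t-P)z_j=\partial_xM_j\cB(z_j,z_j)+\chi\Pi_jk
+\sum_{l\ne m}\partial_xM_j\cB(z_l,z_m)+M_j\partial_xg_j-r_j,
\]
where
\[
g_j=\big(\bN(V)-\cB(V,V)\big)+\cB(\rho,V+w)
+{\sum_{l,m}}'\big(\cB(n_l,w_m)+\cB(z_l,n_m)\big),
\]
and the primed sum runs over the pairs with $l\ne m$ or $l=m=j$.

We now check that each of the functions
\[
\cB(z_l,z_m)\ \ (l\ne m),\qquad \partial_xg_j,\qquad \cB(w_l,D_lw_l),\qquad
\partial_x^2\cB(w_l,w_l)
\]
is $O(\zeta^2)$ in $L^1L^1$. For the first, this is part of the bound
$\tn V\le\zeta$. The derivative of the first term of $g_j$ is $O(|V|^2|V_x|)$, and
we pair $L^3L^2$ with $L^{3/2}L^2$. Every other term of $g_j$ is a product of a
factor in $\cA$ and a factor in $\cC$, so \eqref{prod} applies. For
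$\cB(w_l,D_lw_l)$ we pair $L^5L^2$ with $L^{5/4}L^2$. Finally,
$\partial_x^2\cB(w_l,w_l)=2\partial_x\cB(w_l,\partial_xw_l)$ is covered by
\eqref{prod} and \eqref{Dw}. Thus
\begin{equation}\label{zeq}
(\partial_t-P)z_j=\partial_xM_j\cB(z_j,z_j)+\chi\Pi_jk+\sum_i M_{ji}f_{ji},
\qquad\|f_{ji}\|_{L^1L^1}\le C\zeta^2,
\end{equation}
where the sum is finite and the $M_{ji}\in\cM_j$ are fixed symbols. Likewise
$z_j(0)$ is a finite sum of terms $Mf$, with $M\in\cM_j$ fixed and
$\|f\|_{L^1}\le C\e$.

\smallskip
\emph{Step 5. Domination.} Let $|z|_j$ be the infimum of the masses of the
positive measures $\mu$ on $\R\times[0,T]$ such that $|z|\le\Phi_j*\mu$ on
$\R\times[0,T]$, the convolution being in space and time. By Lemma
\ref{green}(i), in Duhamel's formula for \eqref{zeq} the initial data and the
$f_{ji}$ contribute at most $C(\e+\zeta^2)$ to $|z_j|_j$, and $k$ contributes at
most $C\|\kappa\|_\cT$. Since $\cB(z_j,z_j)$ is integrable on $\R\times[0,T]$, the
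same argument shows that $|z_j|_j$ is finite.

Suppose that $|z_j|\le\Phi_j*\mu$. Then
$|\cB(z_j,z_j)|\le C\zeta(1+t)^{-1/2}\,\Phi_j*\mu$. By Lemmas \ref{green}(i) and
\ref{templ},
\begin{align*}
\Big|\int_0^t\partial_xG(t-s)M_j\cB(z_j,z_j)\,ds\Big|(x)
&\le C\zeta\int\Phi_j(x-y,t-\tau)
\int_\tau^t\frac{ds}{\sqrt{(1+t-s)(1+s)}}\,d\mu(y,\tau)\\
&\le C\zeta\,(\Phi_j*\mu)(x,t).
\end{align*}
Hence $|z_j|_j\le Ce_1+C\zeta|z_j|_j$, and so $|z_j|_j\le Ce_1$. The function
$w_j^0-n_j$ is given by the same Duhamel formula with the term in $k$ omitted.
Therefore
\begin{equation}\label{dom}
|w_j^\iota-n_j|_j\le Ce_\iota,\qquad\iota=0,1 .
\end{equation}

\emph{Step 6. Conclusion.} By \eqref{dom} and \eqref{trans},
$\||z_l||z_m|\|_{L^1L^1}\le Ce_1^2$ for $l\ne m$. Since $\|\Phi_j\|_\cK\le C$ and
$\|n_j\|_\cK\le C\zeta\|V\|_\cK$, \eqref{dom} also gives
$\|w_j^\iota\|_\cK\le Ce_\iota$. Now $\partial_xw_j^\iota$ is the convolution of
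$w_j^\iota$ with a Schwartz function, so it obeys the same $\cK$ and $L^\infty$
bounds as $w_j^\iota$. With \eqref{rho} and \eqref{w}, we obtain
\[
\|V^\iota\|_\cA+\|V^\iota\|_\cK+\|V_x^\iota\|_\cK\le Ce_\iota,\qquad
\|\omega V^\iota(t)\|_{H^1}\le Ce_\iota(1+t)^{-1/2}.
\]
This proves the first bound in \eqref{farest}. The second follows from
$\|\omega V^0\|_{H^1}\le C\sum_{m\in\mathbb Z}e^{-\alpha|m|}\|V^0\|_{H^1(m,m+1)}$.
\end{proof}

\section{Stability}\label{s:stab}

\subsection{Perturbation equations}
We use the standard short-time theory, in the following form. Small compatible
$H^2$ perturbations of $\bW$ give a unique local solution, which continues as long
as the perturbation stays small in $H^2$. In coordinates that fix the subshock,
the perturbation lies in $C([0,T];H^2)\cap C^1([0,T];H^1)$. The subshock position
$\sigma$ lies in $H^3(0,T)$, and the traces of second derivatives lie in
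$L^2(0,T)$. For the smooth case see \cite{M2}. In the subshock case, existence and
continuation in the piecewise $C^1$ class are given by \cite{LY}. The $H^2$
regularity holds because the time derivative of the solution solves a semilinear
problem with $C^1$ coefficients, $H^1$ data, and boundary conditions that are
dissipative by \eqref{bdy}. The corresponding $H^2$ theory is written out for
$2\times2$ systems in \cite{IL}. The energy identities below are justified in this
class by Friedrichs mollification.

We change coordinates only near the subshock. Let $\varphi=0$ in the smooth case.
In the subshock case, let $\varphi\in C_c^\infty(\R)$ equal $1$ near $0$, and let
$\sigma(t)$ be the position of the subshock. Set
\[
X=x+\sigma(t)\varphi(x),\qquad J=X_x,\qquad \hW=\bW^{\delta(t)}(X),\qquad
U=W(X,t)-\hW .
\]
By the implicit function theorem, we may determine the parameters $\delta_i(t)$,
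$i\in I$, by the conditions $\int\psi_i\cdot U=0$, $i\in I$. Then
$|\delta(0)|+\|U(0)\|_{L^1\cap H^2}\le C\e$. With
$\hat\phi_i=(\partial_{\delta_i}\bW^\delta)(X)$, the equations are
\begin{gather}
U_t+J^{-1}\big(F(\hW+U)-F(\hW)\big)_x-\dot\sigma\varphi J^{-1}U_x
=R(\hW+U)-R(\hW)-\dot\delta\cdot\hat\phi,\label{pert}\\
[F(\hW+U)-F(\hW)]=\dot\sigma[\hW+U].\label{RH}
\end{gather}
Using \eqref{RH} and pairing \eqref{pert} with the $\psi_i$, we find that
\begin{equation}\label{ddot}
|\dot\delta|\le C\|\omega U\|_{H^1},
\end{equation}
as long as $|\delta|+\|U\|_{H^2}$ is small. We write $\nu(t)=\|\omega U(t)\|_{H^2}$.

\subsection{Damping estimates}
\begin{lemma}\label{damp}
Fix $\alpha$ sufficiently small. If $|\delta|+\|U\|_{H^2}\le\zeta$ on $[0,T]$, with
$\zeta$ sufficiently small, then for both $\varpi=\omega$ and $\varpi=1$,
\begin{equation}\label{d1}
\|\varpi U(t)\|_{H^2}^2\le Ce^{-\theta t}\e^2
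+C\int_0^te^{-\theta(t-s)}\|\varpi U\|^2ds .
\end{equation}
Moreover,
\begin{equation}\label{d2}
\|U_x(t)\|_{H^1}\le Ce^{-\theta t}\e
+C\int_0^te^{-\theta(t-s)}\big(\|U_x\|+\|\omega U\|\big)ds .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=U_{xx}$, $\bA=J^{-1}(dF(\hW+U)-\dot\sigma\varphi)$ and
$L=|U_x|+e^{-c|x|}(|U|+|\dot\delta|)$. Differentiating \eqref{pert} in $x$, and
using $|U|+|U_x|+|\dot\delta|\le C\zeta$, we get
\begin{equation}\label{diff}
U_{xt}+\bA Y=O(L),\qquad Y_t+\bA Y_x=(E+O(\zeta))Y+O(L).
\end{equation}
Here $E=Q-3A'$ tends to $Q_\pm$. By \eqref{ddot}, $\|\varpi L\|\le Cl$, where
$l=\|\varpi U_x\|+\|\omega U\|$.

We next find a boundary condition for $Y$. Near $x=0$, the function $W'=\hW+U$
solves $W'_t+\bA W'_x=R(W')$, and $[F(W')]=\dot\sigma[W']$. Let
$\mathfrak t=|U(0\pm)|+|U_x(0\pm)|+|\dot\delta|$, so that $W'_t(0\pm)=O(\mathfrak t)$.
Differentiating the jump condition once in $t$ gives
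$[\bA W'_t]=\ddot\sigma[W']$, whence $\ddot\sigma=O(\mathfrak t)$. Differentiating
again gives $[\bA W'_{tt}]=\dddot\sigma[W']+O(\mathfrak t)$. By the equation and
\eqref{diff}, $W'_{tt}=\bA^2Y+O(\mathfrak t)$ at $0\pm$. Hence
\begin{equation}\label{Ybc}
[A^3Y]-\dddot\sigma[\bW]=O(\mathfrak t)+O(\zeta)\big(|Y(0\pm)|+|\dddot\sigma|\big),
\qquad \mathfrak t^2\le Cl\,(l+\|\varpi Y\|),
\end{equation}
the second bound being the trace inequality.

Take $S=S(x,\hW+U)$ and $K$ from Lemma \ref{sym}, applied to this $E$. For a large
constant $M$, define
\[
\mathcal E=\int\varpi^2\big(\ip{SY,Y}-\ip{KU_x,Y}+M|U_x|^2\big)\,dx+\|\omega U\|^2 .
\]
This is equivalent to $\|\varpi Y\|^2+l^2$. The matrix $S\bA$ is symmetric, and
$|\varpi'|\le\alpha\varpi$. Up to errors $O(\zeta)$, we have $S_t=0$ and $(S\bA)_x$
equals its value along the profile. Hence, by \eqref{diff},
\[
\frac d{dt}\int\varpi^2\ip{SY,Y}\le\int\varpi^2\ip{BY,Y}+[\ip{S\bA Y,Y}]
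+C_0\alpha\|\varpi Y\|^2+C\zeta\|\varpi Y\|^2+Cl\|\varpi Y\|,
\]
with $C_0$ independent of $\alpha$. Integrating by parts, and using the
skew-symmetry of $K$ and the first equation of \eqref{diff}, we get
\[
-\frac d{dt}\int\varpi^2\ip{KU_x,Y}\le2\int\varpi^2\ip{KAY,Y}
+C\zeta\|\varpi Y\|^2+Cl(l+\|\varpi Y\|)+C\mathfrak t(\mathfrak t+|Y(0\pm)|).
\]
The derivatives of the last two terms of $\mathcal E$ are at most
$Cl(l+\|\varpi Y\|)$, directly from the equations. By \eqref{bdy} with $k=3$ and
$z=\dddot\sigma$, and by \eqref{Ybc}, the boundary terms sum to at most
$C\mathfrak t^2$. Now apply \eqref{int}, choosing first $\alpha$ and then $\zeta$
small. We obtain
\[
\frac{d\mathcal E}{dt}+\theta\mathcal E\le Cl^2\le Cl\,\mathcal E^{1/2}.
\]
For $\varpi=1$, the bound by $Cl\,\mathcal E^{1/2}$ gives \eqref{d2}. The bound by
$Cl^2$ gives \eqref{d1}, since interpolation yields
$Cl^2\le\frac\theta2\mathcal E+C'\|\varpi U\|^2$.
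\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose $x_1>0$ such that the supports of $\varphi$ and of the $\psi_i$ lie in
$(-x_1,x_1)$. Let $\chi_\pm$ be smooth cutoffs, supported in $\pm x\ge x_1$ and
equal to $1$ for $\pm x\ge x_1+1$. Put $V^\pm=\chi_\pm U$. By \eqref{pert},
\eqref{ddot} and the exponential convergence of the profiles, $V^\pm$ solves
\eqref{far} at the endstate $W_\pm$, with a source $k^\pm$ satisfying
\begin{equation}\label{kappa}
\kappa^\pm(t)=\|k^\pm(t)/\omega\|_{H^1}\le C\nu(t).
\end{equation}
In particular $V^\pm\in C([0,T];L^1)$, by Duhamel's formula. Define
\[
\zeta(T)=\e+\|\nu\|_\cT+\sup_{t\le T}\big(|\delta|+\|U\|_{H^2}\big)
+\|U_x\|_{L^{3/2}H^1}+\tn{V^+}+\tn{V^-}.
\]
This is a continuous function of $T$, and $\zeta(0)\le C\e$.

\smallskip
\emph{Claim.} As long as $\zeta=\zeta(T)$ is sufficiently small,
$\zeta\le C(\e+\zeta^2)$.

\smallskip
\emph{Proof of Claim.} Proposition \ref{farprop} applies to $V^\pm$, with $C\e$ and
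$C\zeta$ in place of $\e$ and $\zeta$. Let $Y^\pm=(V^\pm)^0$ and
$y=\sum_\pm\|\omega Y^\pm\|_{H^1}$. Then $\|y\|_\cT\le C(\e+\zeta^2)$.

Write $\mathcal LU=U_t+(AU)_x-QU$, with the coefficients of the profile. Since
$\hW-\bW$ and $\hat\phi-\phi$ are $O(|\delta|e^{-c|x|})$ together with their
derivatives, \eqref{pert} gives
\[
\mathcal LU+\dot\delta\cdot\phi=\sum_\pm\chi_\pm\cN^\pm(V^\pm)
+O\big(\zeta e^{-c|x|}(|U|+|U_x|+|\dot\delta|)\big).
\]
On the other hand,
\[
\mathcal L(\chi_\pm Y^\pm)=\chi_\pm\cN^\pm(V^\pm)
+O\big(e^{-c|x|}(|Y^\pm|+|Y^\pm_x|)\big).
\]
Thus $\check U=U-\chi_+Y^+-\chi_-Y^-$ solves \eqref{lin} with $p=\dot\delta$. Using
$2\alpha<c$ for the interior source and \eqref{RH} for the boundary source, we have
\[
\|h/\omega\|+|\beta|\le C(y+\zeta\nu).
\]
The initial value $(1-\chi_+^2-\chi_-^2)U(0)$ is supported in a fixed interval. We
may decrease $\eta$ so that $2\eta\le\theta$. Then Proposition \ref{local} and
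\eqref{d1} with $\varpi=\omega$ give
\[
\nu(t)^2\le Ce^{-2\eta t}\e^2+C\int_0^te^{-2\eta(t-s)}(y+\zeta\nu)^2ds .
\]
By \eqref{T}, $\|\nu\|_\cT\le C(\e+\zeta^2)$.

The remaining terms now follow. By \eqref{kappa} and the first bound in
\eqref{farest}, $\tn{V^\pm}\le C(\e+\zeta^2)$. By \eqref{ddot},
$\sup|\delta|\le C\e+C\|\nu\|_{L^1}$. Since $U-V^+-V^-$ is supported in a fixed
interval,
\begin{equation}\label{glue}
\|U\|_{L^p}\le C\nu+\sum_\pm\|V^\pm\|_{L^p},\qquad
\|U_x\|\le C\nu+\sum_\pm\|V_x^\pm\| .
\end{equation}
Inserting these into \eqref{d1} with $\varpi=1$ and into \eqref{d2} bounds
$\sup\|U\|_{H^2}$ and $\|U_x\|_{L^{3/2}H^1}$ by $C(\e+\zeta^2)$. This proves the
Claim.

\smallskip
If $\e$ is small, continuous induction shows that the solution is global and that
$\zeta(T)\le C\e$ for all $T$. Recall that $U(x,t)=\tilde U(X,t)$. Estimate
\eqref{Lp} follows from \eqref{glue}, and \eqref{H2} follows from \eqref{d1} and
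\eqref{ddot}. The bound on $\int|\dot\delta|$ follows from \eqref{ddot} and
$\nu\in L^1$. Finally, $|\tilde U(x,t)|\le C\nu(t)$ for $|x|\le x_1+1$, while
elsewhere $\tilde U=V^\pm$ and
\[
\int_0^\infty|V^\pm(x,t)|\,dt\le C(\|V^\pm\|_\cK+\|V^\pm_x\|_\cK).
\]
This proves \eqref{vert}. \qed

\subsection{Proof of Theorem \ref{asym}}
We use a standard argument for self-similar limits; compare \cite{Ka}. Consider
$V=V^+$, the other side being symmetric. Equation \eqref{zeq} now holds for all
$t\ge0$, and $k$ and the $f_{ji}$ are integrable on $\R\times(0,\infty)$. By Lemma
\ref{green}(iii), for $M\in\cM_j$, $f\in L^1(\R)$ and fixed $s$,
\[
\Big\|G(t-s)Mf-\Gamma_j(t)M(0)\int f\Big\|_{L^1}\to0\qquad\text{as }t\to\infty .
\]
Also $\|\cB(z_j,z_j)(s)\|_{L^1}\le Cs^{-1/2}$. We apply dominated convergence in
Duhamel's formula, after substituting $s=t\tau$ in the quadratic term. This gives
\begin{equation}\label{zlim}
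z_j(t)=\Gamma_j(t)\cR m_j
+\int_0^t\partial_x\Gamma_j(t-s)M_j(0)\cB(z_j,z_j)\,ds+o(1)\quad\text{in }L^1,
\end{equation}
for some $m_j\in\Range\pi_j^*$ with $m_j=O(\e)$.

Without the $o(1)$ term, \eqref{zlim} has a unique small solution in the norm
$\sup_t(\|\cdot\|_{L^1}+t^{1/2}\|\cdot\|_{L^\infty})$, by the contraction
principle. This solution has size $O(\e)$, and it is self-similar by uniqueness.
By \eqref{coef} in the Appendix, it equals $\cR\vartheta_j$, where $\vartheta_j$ is
the diffusion wave \eqref{burgers} of mass $m_j$. The bounded function
$d(t)=\|z_j(t)-\cR\vartheta_j(t)\|_{L^1}$ satisfies
\[
d(t)\le o(1)+C\e\int_0^1(1-\tau)^{-1/2}\tau^{-1/2}d(t\tau)\,d\tau .
\]
Hence $\limsup d\le C\e\limsup d$, and so $d(t)\to0$.

By Lemma \ref{green}(ii) and \eqref{N}, $\|\rho(t)\|_{L^1}\to0$. Also
$\|n_j\|_{L^1}\le C\|V\|^2\to0$. Thus $\|V^+-\sum_j\cR\vartheta_j\|_{L^1}\to0$. The
waves $\vartheta_j$ travel at distinct speeds and have constant $L^1$ norms, while
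$V^+$ vanishes for $x<0$. Therefore $\vartheta_j=0$ whenever $a_j<0$.

Since $\|\tilde U-V^+-V^-\|_{L^1}\le C\nu\to0$ and
$\|\bW^{\delta(t)}-\bW^{\delta_\infty}\|_{L^1}\to0$, we obtain \eqref{limit}. The
$L^p$ statement follows by interpolation with the $L^\infty$ bound in \eqref{Lp}.
Identity \eqref{mass} follows because $\int(u-\bar u)\,dx$ is conserved. \qed

\appendix
\section{Expansion of the Fourier symbol}

We prove Lemma \ref{green}, using analytic perturbation theory for matrices
\cite[Chapter II]{Kat}.

\smallskip
\noindent\textbf{Low frequency expansion.}
By (H0), zero is a semisimple eigenvalue of $Q$, with eigenprojection
$\Pi(0)=\cR(I_n,0)$, and the other eigenvalues of $Q$ have negative real part. Let
$\Pi(\xi)$ be the analytic continuation of this projection for $P(\xi)$. Then
$P(\xi)\Pi(\xi)=-i\xi\tilde A(\xi)$, with $\tilde A$ analytic and
$\tilde A(0)=\cR A^*(I_n,0)$. Let $\Pi_j(\xi)$ be the total projection for the
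eigenvalues of $\tilde A(\xi)$ near $a_j$. Since $a_j$ is semisimple,
$(\tilde A-a_j)\Pi_j=O(\xi)$. This gives \eqref{Pj}.

By (H3), the spectrum of $B_j(0)$ on $\Range\Pi_j(0)$ has positive real part. So,
for $r_0$ small, there is an inner product in which $B_j+I-\Pi_j$ has uniformly
positive definite real part for $|\xi|\le r_0$. Differentiating the exponential by
Duhamel's formula, we get
\[
\big|\partial_\xi^k\big(e^{-t\xi^2B_j}\Pi_j\big)\big|
\le C_k(1+t)^{k/2}e^{-\theta_k\xi^2t}.
\]
Three integrations by parts in the inverse Fourier transform give (i).

For (iii), rescale by $x=a_jt+\sqrt t\,y$. The rescaled kernels converge pointwise,
by dominated convergence in $\xi$. By (i) they are bounded by $C(1+|y|)^{-3}$, so
they converge in $L^1$.

Let $Q^\dagger$ be the inverse of $Q$ on its range, extended by zero on its kernel.
Thus $Q^\dagger(0,v)=(0,q_v^{-1}v)$. The standard perturbation formulas give
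\[
B_j(0)=-\Pi_j(0)AQ^\dagger A\Pi_j(0),\qquad
M_j(0)(N_1,N_2)=\Pi_j(0)(N_1+AQ^\dagger N_2).
\]
Since $d^2v^*(u,u)=-q_v^{-1}d^2q(\cR u,\cR u)$, these become
\begin{equation}\label{coef}
B_j(0)\cR=\cR\pi_j^*B^*\pi_j^*,\qquad
M_j(0)\cB(\cR u,\cR u)=-\tfrac12\cR\pi_j^*d^2f^*(u,u).
\end{equation}

\smallskip
\noindent\textbf{High frequency expansion.}
For large $|\xi|$, the eigenprojections $\pi_m$ of $A$ continue to projections
$\pi_m(1/\xi)$ that commute with $P(\xi)$ and are analytic in $1/\xi$. On their
ranges, $P(\xi)=-ic_m\xi+E_m(1/\xi)$, with $E_m$ analytic and
$E_m(0)=\pi_mQ\pi_m$. By (H3),
\begin{equation}\label{Em}
\Re\spec\big(\pi_mQ\pi_m|_{\Range\pi_m}\big)<0 .
\end{equation}
Let $H(\xi,t)=\sum_me^{-ic_m\xi t}e^{E_m(0)t}\pi_m$. This is the symbol of a sum of
Dirac masses with exponentially decaying weights. For large $|\xi|$, the difference
$e^{P(\xi)t}-H$ and its $\xi$-derivative are $O(e^{-\theta t}/|\xi|)$. On bounded
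sets of $\xi$, the symbol of $G_{\rm r}(t)$ and its derivative are
$O(e^{-\theta t})$, by (H0) and (H3), and the same holds for $H$. Hence the symbol
of $G_{\rm r}(t)$ differs from $H$ by $O(e^{-\theta t})$ in $H^1(\R_\xi)$. The
inverse Fourier transform maps $H^1$ boundedly to $L^1$, which proves (ii). \qed

\end{document}
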